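\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{Ma}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}

\title[Logarithmic derivations without freeness]
{Chern classes of logarithmic derivations without freeness}
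\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a subscheme of a complex variety $X$, with nonsingular complement.
We prove that the Chern-Mather class of the sheaf of logarithmic derivations
along $Z$ is the Chern-Schwartz-MacPherson class of $X\smallsetminus Z$ whenever
$(X,Z)$ is holonomic and strongly Euler homogeneous. The sheaf need not be locally
free, $Z$ may have any codimension, and $X$ may be singular. In the projective
case the two conditions are also necessary for free divisors, and for all divisors
in nonsingular varieties of dimension at most three. This bound on the dimension
is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a {\em pair\/} $(X,Z)$ we will mean a closed subvariety $X$ of a nonsingular
complex variety~$V$, together with a closed subscheme $Z\subsetneq X$ such that
$U=X\smallsetminus Z$ is nonsingular. The derivations of $\cO_X$ which preserve the
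ideal $\cI$ of $Z$ form the sheaf $\Der_X(Z)$ of {\em logarithmic derivations.\/}
Two standard notions for divisors extend to pairs.
\begin{itemize}
\item The pair is {\em holonomic\/} (cf.~\cite{Sai80}) if $X$ is a finite disjoint
union of nonsingular locally closed subvarieties $S$, the {\em strata,\/} such that
the values of the logarithmic derivations at each $p\in S$ form the space $T_pS$.
\item The pair is {\em strongly Euler homogeneous\/} at $p\in Z$ if there is a germ
of a logarithmic derivation $\chi$, vanishing at $p$, such that $\chi(\cI_p)$
generates $\cI_p$. It is strongly Euler homogeneous if this holds at every $p\in Z$.
\end{itemize}
For $\cI_p=(f)$, the second condition amounts to the usual one: $\chi(p)=0$ and
$\chi(f)=f$.

The sheaf $\Der_X(Z)$ is seldom locally free. However, for every coherent sheaf $\cF$
on $X$ there is a proper birational morphism $\nu:W\to X$ such that
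$F=\nu^*\cF/\text{torsion}$ is locally free. The {\em Chern-Mather class\/} of $\cF$
(cf.~\cite{Sch}) is
\[
\cma(\cF)=\nu_*(c(F)\cap[W])\in A_*X .
\]
By the projection formula it does not depend on $\nu$, and it is
$c(\cF)\cap[X]$ if $\cF$ is locally free. We compare it with the
Chern-Schwartz-MacPherson class $\csm$ of \cite{Mac}.

\begin{theorem}\label{main}
Let $(X,Z)$ be a holonomic, strongly Euler homogeneous pair. Then
\begin{equation}\label{formula}
\cma(\Der_X(Z))=\csm(\one_{X\smallsetminus Z})
\end{equation}
in the Chow group $A_*X$.
\end{theorem}

Both hypotheses hold if the pair is {\em locally quasi-homogeneous,\/} that is, if
near each point of $Z$ it is analytically isomorphic to a pair cut out at the origin
of an affine space by polynomials that are homogeneous for one system of positive
weights (Lemma~\ref{lqh}). So \eqref{formula} holds for every subscheme of a
nonsingular variety that is locally an arrangement of linear subspaces, of any
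dimensions. It also holds for varieties with quotient or generic determinantal
singularities, with $Z$ the singular locus.

In the earlier results of this kind, $X$ is nonsingular and $Z$ is a {\em free\/}
divisor, meaning that $\Der_X(Z)$ is locally free. Aluffi proved \eqref{formula} for
simple normal crossing divisors \cite{Alu99}, and then for divisors locally
isomorphic to free hyperplane arrangements \cite{Alu12}. Liao \cite{Lia18} extended
it to free divisors with Jacobian ideal of linear type; these are the free divisors
that are holonomic and strongly Euler homogeneous (see \cite{NM}). Liao and Zhang
\cite{LZ1} gave another proof, and showed that for a strongly Euler homogeneous
free divisor the terms of dimension~$0$ agree even without holonomicity.
For divisors that are not free, the formula fails if one uses the ordinary Chern
class of the coherent sheaf $\Der_X(Z)$. The discrepancy was studied by Denham and
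Schulze \cite{DS} and by Pham \cite{Pham} for locally tame arrangements with finite
non-free locus. Theorem~\ref{main} shows that with the Chern-Mather class no
correction is needed.

We will deduce Theorem~\ref{main} from a formula which assumes no homogeneity.
It involves an analogue $\Eu_{X,Z}$ of the local Euler obstruction, defined
in~\S\ref{defeu}.

\begin{theorem}\label{holo}
For every holonomic pair, the function $\Eu_{X,Z}$ is constructible, and
\[
\cma(\Der_X(Z))=\csm(\Eu_{X,Z}).
\]
This function equals $1$ on $X\smallsetminus Z$, and $0$ at each point of $Z$ at which
the pair is strongly Euler homogeneous.
\end{theorem}

Liao asked for which divisors the formula holds (\cite{Lia18}, Question~1.1), and
had answered this for curves on nonsingular surfaces in \cite{Lia12}. We prove the
following converse to Theorem~\ref{main}.

\begin{theorem}\label{converse}
Let $(X,D)$ be a pair, with $X$ projective and $D$ a Cartier divisor. Assume that
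$\Der_X(D)$ is locally free, or that $X$ is nonsingular of dimension at most~$3$.
Then \eqref{formula} holds if and only if $(X,D)$ is holonomic and strongly Euler
homogeneous.

On the other hand, for every $n\ge4$ there is a reduced divisor in a nonsingular
projective $n$-fold which satisfies \eqref{formula} and is not strongly Euler
homogeneous.
\end{theorem}

Our arguments use the description of $\csm$ by conormal cycles (\cite{Sab},
\cite{Ken}) and their shadows (\cite{Alu04}). The idea of cutting out such cycles by
logarithmic derivations comes from \cite{Lia18} and \cite{LZ1}. We do this on a
modification of $X$, and identify the resulting constructible function one point at
a time, by a homotopy.

In \S\ref{setup} we define $\Eu_{X,Z}$ and reduce Theorems~\ref{main}
and~\ref{holo} to two claims, which are proved in \S\ref{proof}.
Theorem~\ref{converse} is proved in \S\ref{proofconv}. In \S\ref{remandex} we work
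out an example, and obtain an extension of Terao's factorization theorem to
arbitrary subspace arrangements.

Completeness of $X$ is not needed in Theorems~\ref{main} and~\ref{holo}. We do not
know whether \eqref{formula} forces holonomicity for projective pairs outside the
range of Theorem~\ref{converse}.

\section{Set-up}\label{setup}

\subsection{}\label{csmsum}
Varieties are reduced and irreducible. We let $n=\dim X$ and $N=\dim V$.

Let $\nu:W\to X$ be a proper morphism from a variety of dimension $d$, and let $F$ be
a vector bundle of rank $d$ on $W$. Let $\omega$ be a continuous section of $F$,
defined over a neighborhood of $p\in X$, whose zeros lie in $\nu^{-1}(p)$. Pulling
back the Thom class of $F$ by $\omega$ and capping with $[W]$ gives a class in
$H_0(\nu^{-1}(p))$. Its degree is the {\em index\/} $\ind_p(\omega)$. The index is
unchanged by homotopies through such sections, and by pull-back along proper
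birational morphisms. It vanishes if $\omega$ has no zeros. If $\omega$ is algebraic,
it is the degree of the localized top Chern class (\cite{Ful}, \S\S14.1, 19.2).

Given analytic coordinates $x_1,\dots,x_N$ on $V$ centered at $p$, we write
\[
\rho=\sum|x_i|^2,\qquad \partial\rho=\sum\overline x_i\,dx_i .
\]
For a subvariety $Y\subseteq X$, let $\nu_Y:\hat Y\to Y$ be the Nash blow-up, with
Nash bundle $T_Y\subseteq\nu_Y^*TV$. The Chern-Mather class and the local Euler
obstruction of $Y$ are
\[
\cma(Y)=\nu_{Y*}(c(T_Y)\cap[\hat Y]),\qquad
\Eu_Y(p)=(-1)^{\dim Y}\ind_p(\partial\rho|_{T_Y}).
\]
(The sign appears because we give $T_Y^\vee$ its complex orientation.) The function
$\Eu_Y$ is constructible and independent of the coordinates, and $\csm$ is the
homomorphism determined by $\csm(\Eu_Y)=\cma(Y)$. It commutes with proper
push-forward. See \cite{Mac}, \cite{GS}, and \cite{Ful}, Example~19.1.7.

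\subsection{}
From now on $\cE=\Der_X(Z)$. This sheaf is the kernel of the natural map
$\Der_X\to\mathscr Hom(\cI,\cO_Z)$. Hence it is coherent, and its formation commutes
with passage to analytic or complete local rings. Let $\cE(p)\subseteq T_pV$ be the
space of its values at $p$, and consider the closed sets
\[
X_k=\{p\in X \mid \dim\cE(p)\le k\}.
\]
The flow of a local section of $\cE$ consists of local analytic automorphisms of
$(X,Z)$. It therefore preserves each $X_k$ and the singular locus of each $X_k$.

\begin{lemma}\label{rank}
The pair is holonomic if and only if $\dim X_k\le k$ for all $k$. In this case the
analytic type of the pair is constant along each stratum.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it holds, and let
$p\in X_k\smallsetminus X_{k-1}$. The flows of $k$ sections of $\cE$ with independent
values at $p$ sweep out a $k$-dimensional manifold through $p$, contained in $X_k$ and
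with tangent space $\cE(p)$ at $p$. If $p$ were singular on $X_k$, this manifold would
lie in the singular locus of $X_k$, whose dimension is less than $k$. So
$X_k\smallsetminus X_{k-1}$ is nonsingular, with tangent spaces $\cE(p)$, and its
components serve as strata. The flows are locally transitive on each stratum, which
gives the last assertion.
\end{proof}

Let $\fm$ be the maximal ideal at $p\in Z$, and let $I=\cI_p$. A germ $\chi\in\cE_p$
vanishing at $p$ acts linearly on $I/\fm I$. By Nakayama's lemma, $\chi(I)$ generates
$I$ if and only if this action is invertible. By the Artin-Rees lemma, $I/\fm I$ is a
subquotient of $\fm/\fm^j$ for large~$j$.

\begin{lemma}\label{lqh}
Locally quasi-homogeneous pairs are holonomic and strongly Euler homogeneous.
\end{lemma}

\begin{proof}
At $p\in Z$ the weighted Euler derivation $\chi$ is logarithmic, and has positive
eigenvalues on every $\fm/\fm^j$. Hence it is invertible on $I/\fm I$.

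Suppose that $\dim X_k>k$, with $k$ minimal. Let $p$ be a general point of a component
$Y$ of $X_k$ of dimension greater than $k$. Then $p\notin X_{k-1}$, and $p\in Z$ since
$k<n$. Near $p$, the sections of $\cE$ span an involutive subbundle of rank $k$ of
$TY$. By the Frobenius theorem, they all annihilate a function on $Y$ which vanishes at
$p$ and has nonzero differential there. Thus $\chi$ has the eigenvalue $0$ on a
quotient of $\fm/\fm^2$, a contradiction.
\end{proof}

\subsection{}\label{defeu}
Fix a proper birational morphism $\nu:W\to X$, an isomorphism over $U$, such that
\[
G=\nu^*\cE/\text{torsion}
\]
is locally free and $\cI\cO_W$ is invertible. The inclusion $\cE\subseteq TV|_X$
induces a map $G\to\nu^*TV$, whose image at $w\in W$ is $\cE(\nu(w))$. Through this
map, a $1$-form $\omega$ on $V$ determines a section $\omega|_G$ of $G^\vee$.

Assume until the end of \S\ref{proof} that the pair is holonomic. For each stratum $S$,
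let $\Lambda_S\subseteq T^*V$ be the closure of its conormal bundle, and let
$\Lambda=\bigcup_S\Lambda_S$. Each $\Lambda_S$ is a variety of dimension $N$, and every
covector annihilating a space $\cE(p)$ belongs to~$\Lambda$. The following is a form of
a classical lemma of Whitney.

\begin{lemma}\label{whitney}
Let $x$ be any analytic coordinates on $V$ centered at $p\in X$, and let $(x,\xi)$ be the
induced coordinates on $T^*V$. For small $x$, the Euclidean distance from
$\partial\rho(x)=(x,\overline x)$ to $\Lambda$ is at least $|x|/10$.
\end{lemma}

\begin{proof}
Write $\langle\xi,y\rangle=\sum\xi_iy_i$. We first show that
\begin{equation}\label{angle}
|\langle\xi,y\rangle|\le\tfrac12|\xi|\,|y|\qquad
\text{for $(y,\xi)\in\Lambda$ with $y$ small.}
\end{equation}
If not, curve selection gives a stratum $S$ and a real analytic arc $(y(t),\xi(t))$, with
$y(0)=0$ and $|\xi(t)|=1$, which for $t>0$ lies in the conormal bundle of $S$ and violates
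\eqref{angle}. Write $y(t)=vt^m+\cdots$ with $v\ne0$. Then
$|\langle\xi(0),v\rangle|\ge|v|/2$. But $\langle\xi(t),y'(t)\rangle=0$ gives
$\langle\xi(0),v\rangle=0$, a contradiction.

Now if $|y-x|$ and $|\xi-\overline x|$ are both less than $|x|/10$, then
$|\langle\xi,y\rangle|\ge0.79\,|x|^2$ and $|\xi|\,|y|\le1.21\,|x|^2$. By \eqref{angle},
$(y,\xi)\notin\Lambda$.
\end{proof}

In particular, the zeros of $\partial\rho|_G$ near $\nu^{-1}(p)$ lie in $\nu^{-1}(p)$, and
we may define
\[
\Eu_{X,Z}(p)=(-1)^n\ind_p(\partial\rho|_G).
\]
Since $G=TU$ over $U$, this function equals $1$ on $U$.

\subsection{}
We will prove the following two statements. The first shows in particular that
$\Eu_{X,Z}(p)$ may be computed in any coordinates.

\begin{claim}\label{claimone}
There are integers $m_S$ such that
\[
\cma(\cE)=\sum_Sm_S\,\cma(\overline S)\qquad\text{and}\qquad
\Eu_{X,Z}(p)=\sum_Sm_S\Eu_{\overline S}(p)
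\]
for all $p\in X$ and all choices of coordinates at $p$.
\end{claim}

\begin{claim}\label{claimtwo}
If the pair is strongly Euler homogeneous at $p\in Z$, then $\Eu_{X,Z}(p)=0$.
\end{claim}

Since $\csm(\Eu_{\overline S})=\cma(\overline S)$, these claims imply
Theorem~\ref{holo}. Under the hypotheses of Theorem~\ref{main} we then have
$\Eu_{X,Z}=\one_U$, and \eqref{formula} follows.

\section{Proof of Theorems~\ref{main} and~\ref{holo}}\label{proof}

\subsection{}\label{shadows}
We begin with a construction that will also be used in \S\ref{proofconv}. Let $P$ be a
vector bundle of rank $N+1$ on $X$, let $q:\Pbb(P)\to X$ be its bundle of lines, and let
$h=c_1(\cO(1))$. The {\em shadow\/} (\cite{Alu04}) of a class $\alpha$ on $\Pbb(P)$ is
\[
\Sh(\alpha)=q_*\big(c(q^*P/\cO(-1))\cap\alpha\big)
=c(P)\cap q_*\Big(\sum_{i\ge0}h^i\cap\alpha\Big).
\]

Consider a proper morphism $\pi:Y\to X$ from a variety of dimension $d\le N$, a vector
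bundle $F$ of rank $d$ on $Y$, and a homomorphism $\varphi:\pi^*P\to F$. Restricting
$\varphi$ to $\cO(-1)$ gives a section $s$ of $F\otimes\cO(1)$ on $\Pbb(\pi^*P)$. Let
$C\subseteq\Pbb(P)$ be a Zariski closed set containing the image of its zero locus. The
localized top Chern class of $s$ pushes forward to a class
\[
[\varphi]\in A_NC .
\]
This class is compatible with restriction to open subsets of $X$, and does not change
if the data are pulled back along a proper birational morphism to $Y$ (\cite{Ful},
Proposition~14.1).

Suppose also that $\omega$ is a continuous, nowhere zero section of $P$ near $p$, and that
the induced section of $\Pbb(P)$ meets $C$ at most over $p$. In an affine chart
$X'\times\Cbb^N$ of $\Pbb(P)$ over a small neighborhood $X'$ of $p$, this section is the
graph of a map $u:X'\to\Cbb^N$. Let $\tau$ be the pull-back of the orientation class in
$H^{2N}(\Cbb^N,\Cbb^N\smallsetminus0)$ by $(x,v)\mapsto v-u(x)$. Passing to Borel-Moore
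homology, we obtain a homomorphism
\[
A_NC\to\Zbb,\qquad\alpha\mapsto\omega\cdot\alpha=\deg(\tau\cap\alpha).
\]

\begin{lemma}\label{key}
With this notation,
\[
\Sh([\varphi])=\pi_*(c(F)\cap[Y])\qquad\text{and}\qquad
\omega\cdot[\varphi]=\ind_p(\varphi(\omega)).
\]
\end{lemma}

\begin{proof}
Denote the projection $\Pbb(\pi^*P)\to Y$ by $q$ as well. The top Chern class of
$F\otimes\cO(1)$ is $\sum_jc_j(F)h^{d-j}$, so
\[
\Sh([\varphi])=c(P)\cap\pi_*\sum_jc_j(F)\cap
q_*\Big(\sum_{i\ge d-j}h^i\cap[\Pbb(\pi^*P)]\Big).
\]
The powers $h^i$ with $i<N$ push forward to $0$, and $d-j\le N$. So for each $j$ the last
push-forward is the full Segre class $c(\pi^*P)^{-1}\cap[Y]$. This proves the first
formula.

For the second, let $Y'=\pi^{-1}(X')$ and work on $Y'\times\Cbb^N$, where $\cO(1)$ is
trivial. Let $\sigma$ be the pull-back by $s$ of the Thom class of $F$. The localized top
Chern class of $s$ has homology class $\sigma\cap[Y'\times\Cbb^N]$ (\cite{Ful}, \S19.2).
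By the projection formula, and since $\sigma$ and $\tau$ have even degree,
\[
\omega\cdot[\varphi]=\deg\big(\sigma\cap(\tau\cap[Y'\times\Cbb^N])\big).
\]
The class $\tau\cap[Y'\times\Cbb^N]$ is the fundamental class of the graph of
$u\circ\pi$. On this copy of $Y'$, the section $s$ is $\varphi(\omega)$ up to a nowhere
zero scalar factor. So the right-hand side is $\ind_p(\varphi(\omega))$.
\end{proof}

For Nash bundles, the second formula is the familiar expression of the Euler obstruction
as an intersection number with a conormal space; cf.~\cite{Sab}, \cite{LZ2}.

\subsection{}
We now prove Claim~\ref{claimone}. Take $P=T^*V|_X\oplus\cO_X$, so that $\Pbb(P)$ is the
projective completion of $T^*V|_X$. Let $C$ be the union of the closures
$\overline\Lambda_S$. The group $A_NC$ is freely generated by the classes
$[\overline\Lambda_S]$.

Let $\varphi$ be the composition $\nu^*P\to\nu^*T^*V\to G^\vee$. The corresponding zero
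locus maps into $C$, so
\[
[\varphi]=\sum_Sk_S[\overline\Lambda_S]
\]
for some integers $k_S$. Similarly, on the Nash blow-up of $\overline S$ we have a map
$\varphi_S$ from the pull-back of $P$ to $T_{\overline S}^\vee$. This map is surjective.
The corresponding zero scheme is therefore a projective subbundle of the expected
dimension, and it maps birationally onto $\overline\Lambda_S$. Hence
$[\varphi_S]=[\overline\Lambda_S]$, and $[\varphi]=\sum k_S[\varphi_S]$.

Apply Lemma~\ref{key} to both sides, with $\omega=(\partial\rho,1)$; this is allowed by
Lemma~\ref{whitney}. We get
\begin{align*}
\nu_*(c(G^\vee)\cap[W])&=\sum_Sk_S\,\nu_{\overline S*}
\big(c(T_{\overline S}^\vee)\cap[\hat{\overline S}]\big),\\
\ind_p(\partial\rho|_G)&=\sum_Sk_S\ind_p(\partial\rho|_{T_{\overline S}}).
\end{align*}
Multiply the $i$-dimensional part of the first identity by $(-1)^{n-i}$, and the second
identity by $(-1)^n$. This gives the claim, with $m_S=(-1)^{n-\dim S}k_S$.
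\qed

\subsection{}
The idea for Claim~\ref{claimtwo} is that an Euler derivation has no zeros as a section
of~$G$. If it is diagonal with real eigenvalues, then $\partial\rho$ takes real values on
it, so we can remove the zeros of $\partial\rho|_G$ by pushing in an imaginary direction.
Diagonalization is a formal procedure, and the next two lemmas allow us to truncate it.
For a derivation $\theta$ we write $\theta(\rho)=\sum\overline x_i\,\theta(x_i)$.

\begin{lemma}\label{loj}
Let $\theta_1,\dots,\theta_r$ generate $\cE$ near $p$. There is an integer $\ell$ with the
following property. For every system of analytic coordinates on $V$ centered at $p$, there
is $c>0$ such that $\max_j|\theta_j(\rho)|\ge c\,|x|^\ell$ on a neighborhood of $p$ in $X$.
\end{lemma}

\begin{proof}
Extend the $\theta_j$ to $V$, and let $g_i$ be local equations for $X$. The real analytic
function
\[
\Phi=\sum_j|\langle\xi,\theta_j\rangle|^2+\sum_i|g_i|^2
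\]
on $T^*V$ vanishes only at points of $\Lambda$. By {\L}ojasiewicz's inequality
(\cite{BM}, \S6), there are $\ell$ and $c'>0$ such that
$\Phi\ge c'\dist(\,\cdot\,,\Lambda)^{2\ell}$ near $(p,0)$. Near this point, a change of
coordinates alters distances by a bounded factor. So one exponent $\ell$ works for all
coordinate systems. Now evaluate at $\partial\rho(x)$ for $x\in X$, and use
Lemma~\ref{whitney}.
\end{proof}

\begin{lemma}\label{jordan}
Assume that the pair is strongly Euler homogeneous at $p$, and let $k\ge2$. There are
analytic coordinates $x_i$ on $V$ centered at $p$, real numbers $a_i$, and a germ
$\eta\in\cE_p$, such that $\eta(x_i)\equiv a_ix_i \bmod \fm^k$ and $\eta(I)$
generates $I$.
\end{lemma}

\begin{proof}
Let $\chi\in\cE_p$ vanish at $p$ and act invertibly on $I/\fm I$. After multiplying
$\chi$ by a constant, we may assume that its eigenvalues on $I/\fm I$ have nonzero real
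parts. Extend $\chi$ to a derivation of $\cO_{V,p}$. It preserves the maximal ideal
$\mathfrak n$ and the ideals of $X$ and $Z$.

By the formal Jordan decomposition (\cite{Sai71}, \S3), there are formal coordinates $y_i$
and complex numbers $\lambda_i$ such that $\sum\lambda_iy_i\,\partial/\partial y_i$ induces
the semisimple part of $\chi$ on every $\cO_{V,p}/\mathfrak n^j$. Put
\[
a_i=\operatorname{Re}\lambda_i,\qquad\hat\eta=\sum a_iy_i\,\partial/\partial y_i .
\]
On $\cO_{V,p}/\mathfrak n^j$, the derivation $\hat\eta$ multiplies the generalized
$\lambda$-eigenspace of $\chi$ by $\operatorname{Re}\lambda$. Hence it preserves every
$\chi$-stable subspace. As this holds for all $j$, it preserves the completed ideals of $X$
and $Z$, and so defines an element of the completion $\hat\cE_p$. Its eigenvalues on the
subquotient $I/\fm I$ are the real parts of those of $\chi$, so they are nonzero.

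Choose $\eta\in\cE_p$ congruent to $\hat\eta$ modulo $\fm^k\hat\cE_p$, and analytic
coordinates $x_i$ congruent to $y_i$ modulo $\mathfrak n^k$. Then
$\eta(x_i)\equiv a_ix_i\bmod\fm^k$, and $\eta$ acts on $I/\fm I$ as $\hat\eta$ does.
\end{proof}

\subsection{}
We can now prove Claim~\ref{claimtwo}. Take $\ell$ as in Lemma~\ref{loj}, and then take
$x_i$, $a_i$, $\eta$ as in Lemma~\ref{jordan}, with $k\ge\max(\ell,2)$.

Let $f_1,\dots,f_m$ generate $I$; then so do $\eta(f_1),\dots,\eta(f_m)$. Let $f$ generate
$\cI\cO_W$ at a point $w\in\nu^{-1}(p)$. The linear map $\cE\to\cI$ given by
$\theta\mapsto\theta(f_i)$ induces a map $G\to f\cO_W$. In other words, $df_i/f$ is a
regular section of $G^\vee$ near $w$. At least one of the functions $\eta(f_i)/f$ is a
unit at $w$. Therefore $\eta$, viewed as a section of $G$, does not vanish at~$w$.

Since $\nu$ is proper, $\eta$ has no zeros over some compact neighborhood of $p$. Using a
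Hermitian metric, choose a continuous section $\beta$ of $G^\vee$ over this neighborhood
such that $\beta(\eta)=\sqrt{-1}$.

Suppose that $\partial\rho|_G+t\beta$ vanishes at a point over $x$, for some real $t\ge0$.
Evaluating on $\eta$ gives
\[
0=\eta(\rho)+t\sqrt{-1}=\sum a_i|x_i|^2+O(|x|^{k+1})+t\sqrt{-1}.
\]
Taking imaginary parts, $t=O(|x|^{k+1})$. The functions $\beta(\theta_j)$ are bounded, so
evaluating on $\theta_j$ gives
\[
|\theta_j(\rho)|=t\,|\beta(\theta_j)|=O(|x|^{k+1})
\]
for all $j$, with constants independent of the point and of $t$. For small $x\ne0$ this
contradicts Lemma~\ref{loj}, because $k+1>\ell$.

Thus the linear homotopy from $\partial\rho|_G$ to $\beta$ has no zeros over a punctured
neighborhood of $p$. Since $\beta$ is nowhere zero,
$\ind_p(\partial\rho|_G)=\ind_p(\beta)=0$. This proves Claim~\ref{claimtwo}, and with it
Theorems~\ref{main} and~\ref{holo}.
\qed

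\section{Proof of Theorem~\ref{converse}}\label{proofconv}

\subsection{}\label{twisted}
In this section $Z=D$ is a Cartier divisor, and the pair is no longer assumed to be
holonomic. We study the class
\[
\delta=\cma(\cE)-\csm(\one_U),
\]
and write $\delta_i$ for its part of dimension $i$. We assume that $X$ is nonsingular or
quasi-projective. We may then choose $V$ so that $\cO_X(D)$ extends to $V$. Indeed, if $X$
is nonsingular we take $V=X$. Otherwise we write $D$ as a difference of very ample divisors,
and take for $V$ an open subset of a product of two projective spaces.

So $D$ has local equations $f_\alpha=g_{\alpha\beta}f_\beta$, where $g_{\alpha\beta}$ is a
cocycle of units on $V$. Glue the bundles $T^*V|_X\oplus\cO_X\epsilon_\alpha$ by
$\epsilon_\alpha=\epsilon_\beta+dg_{\alpha\beta}/g_{\alpha\beta}$. This gives an extension
\[
0\longrightarrow T^*V|_X\longrightarrow P\longrightarrow\cO_X\longrightarrow0,
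\]
and $P$ pairs with $\cE$ by $\langle\epsilon_\alpha,\theta\rangle=\theta(f_\alpha)/f_\alpha$.
This is the twisted bundle of principal parts used in \cite{LZ1} to globalize a construction
of Ginzburg \cite{Gin}.

Let $\Sigma\subseteq\Pbb(P)$ be the set of lines annihilating $\cE$. Its fiber over $p$ is a
linear space of dimension $N-r(p)$, where $r(p)\le n$ is the rank of the pairing at $p$. By
the definitions,
\[
r(p)=\begin{cases}
\dim\cE(p)+1&\text{if $p\in D$ is a strongly Euler homogeneous point,}\\
\dim\cE(p)&\text{otherwise.}
\end{cases}
\]
The closure $\Sigma_0$ of $\Sigma|_U$ is a variety of dimension $N$. Let $B\subseteq D$ be the
union of the images of those components of $\Sigma|_D$ which have dimension at least $N$.
These are also components of $\Sigma$, since $\dim\Sigma_0|_D<N$.

\begin{lemma}\label{bad}
The set $B$ is empty if and only if the pair is holonomic and strongly Euler homogeneous.
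\end{lemma}

\begin{proof}
If both conditions hold, then $\Sigma$ has dimension $N-1$ over each stratum in~$D$.
Conversely, assume $\dim\Sigma|_D<N$. For $k<n$ we have $X_k\subseteq D$, and the fibers of
$\Sigma$ over $X_k$ have dimension at least $N-k-1$. Hence $\dim X_k\le k$, and the pair is
holonomic by Lemma~\ref{rank}. If strong Euler homogeneity failed at a point of a stratum
$S\subseteq D$, it would fail along all of $S$, and $\Sigma|_S$ would have dimension $N$.
\end{proof}

The pairing induces $\varphi:\nu^*P\to G^\vee$, and \S\ref{shadows} gives a class
$[\varphi]\in A_N\Sigma$. Every subvariety of $\Sigma$ of dimension at least $N$, other than
$\Sigma_0$, lies over $B$. Hence $A_N\Sigma=\Zbb[\Sigma_0]\oplus A_N(\Sigma|_B)$. Since $\varphi$
is surjective over $U$, we have
\[
[\varphi]=[\Sigma_0]+R
\]
for a unique $R\in A_N(\Sigma|_B)$.

\begin{lemma}\label{defect}
For all $i$, $\delta_i=(-1)^{n-i}\Sh(R)_i$.
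\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be a resolution, an isomorphism over $U$, such that
$D'=\pi^{-1}(D)_{\mathrm{red}}$ has simple normal crossings. Define
$\psi:\pi^*P\to\Omega^1_Y(\log D')$ by pulling back forms and sending $\epsilon_\alpha$ to
$d\log\pi^*f_\alpha$.

Suppose that $\psi$ annihilates $\xi+t\epsilon_\alpha$ at $y\in D'$. Taking a residue gives $t=0$.
So $\xi$ annihilates the image of the tangent space to the normal crossing stratum through
$y$. By generic smoothness, these strata can be cut into finitely many nonsingular pieces,
each mapping submersively to a nonsingular locally closed subvariety of $X$. Then $\xi$ is
conormal to one of these subvarieties. Projectivized conormal bundles have dimension $N-1$,
so $[\psi]=[\Sigma_0]$. Lemma~\ref{key} now gives
\[
\Sh(R)=\nu_*(c(G^\vee)\cap[W])-\pi_*(c(\Omega^1_Y(\log D'))\cap[Y]).
\]
By the normal crossing case of \eqref{formula} and covariance,
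$\pi_*(c(\Der_Y(D'))\cap[Y])=\csm(\one_U)$. The statement follows on dualizing.
\end{proof}

\subsection{}
Assume that $B\ne\emptyset$, and let $b=\dim B$. By Lemma~\ref{defect}, $\delta_i=0$ for $i>b$,
and $(-1)^{n-b}\delta_b$ is the image in $A_bX$ of
\begin{equation}\label{leading}
q_*(h^{N-b}\cap R)=\sum_Y e_Y[Y]\in A_bB .
\end{equation}
Here $Y$ runs over the $b$-dimensional components of $B$, and the $e_Y$ are integers.

\begin{lemma}\label{positive}
If $\cE$ is locally free at the generic point of $Y$, then $e_Y>0$.
\end{lemma}

\begin{proof}
After shrinking $X$, we may assume that $B=Y$ and that $\cE$ and $P$ are free. Then
$[\varphi]$ is the localized top Chern class of a section of $\cO(1)^{\oplus n}$ on
$X\times\Pbb^N$. It is the intersection of the zero section of $\cO(1)^{\oplus n}$ with the
normal cone of the zero scheme, and this cone has pure dimension $N+n$. One component of the
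cone is supported on $\Sigma_0$ and contributes $[\Sigma_0]$. The others have supports of
dimension at least $N$ in $\Sigma|_D$. So they lie over $Y$, and their contributions, taken
with positive multiplicities, add up to $R$. At least one of them dominates $Y$, since some
component of $\Sigma$ does.

The total space of $\cO(1)^{\oplus n}$ on $\Pbb^N$ is the complement of a linear $\Pbb^{n-1}$ in
$\Pbb^{N+n}$, and its zero section is a complementary linear subspace. Thus a component of the
cone with closure $\Gamma\subseteq Y\times\Pbb^{N+n}$ contributes to \eqref{leading} the
push-forward of $h^{N+n-b}\cap[\Gamma]$. This is $0$ if $\Gamma$ does not dominate $Y$. Otherwise
it is $[Y]$ times the degree of a general fiber of $\Gamma\to Y$, which is positive.
\end{proof}

\subsection{}
At the non-free points of a threefold we need a different argument. It is modeled on the
homological index of G\'omez-Mont \cite{GM}.

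\begin{lemma}\label{three}
Let $\cF$ be a reflexive sheaf of rank $3$ near a point $p$ of a nonsingular threefold. Let
$\omega:\cF\to\cO$ be surjective away from $p$. Let $\pi$ be a proper birational morphism for
which $F=\pi^*\cF/\text{torsion}$ is locally free, and view $\omega$ as a section of $F^\vee$.
Then
\[
\ind_p(\omega)\ge\length\cO/\omega(\cF).
\]
\end{lemma}

\begin{proof}
We may assume that $\cF$ is locally free away from $p$. The index does not depend on $\pi$, so
we may also assume that $\pi$ has nonsingular source and is an isomorphism away from $p$.
The rank~$3$ bundle $F$ is generated by sections of $\cF$, and $\dim\pi^{-1}(p)\le2$. So a
general section $\theta$ of $\cF$ has no zeros as a section of $F$, after shrinking the
neighborhood of~$p$.

Contraction with $\omega$ and exterior product with $\theta$ give two differentials on
$\bigwedge^\bullet F$. They also give two differentials on the reflexive hulls
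$\cF^{[i]}=(\bigwedge^i\cF)^{\vee\vee}$. All four complexes are exact away from $p$. We take
Euler characteristics by length, counting the $i$-th exterior power with the sign $(-1)^i$.
The sheaves $\cF^{[i]}/\pi_*\bigwedge^iF$ and $R^j\pi_*\bigwedge^iF$, for $j>0$, have finite
length. By the hypercohomology spectral sequence, the difference
\[
\textstyle\chi(R\pi_*\bigwedge^\bullet F)-\chi(\cF^{[\bullet]})
\]
is an alternating sum of these lengths, and is the same for the two differentials.

The complex $(\bigwedge^\bullet F,\theta)$ is exact. By Riemann-Roch (\cite{Ful}, Chapter~18), the
Euler characteristic of the Koszul complex $(\bigwedge^\bullet F,\omega)$ is the degree of the
localized top Chern class of $\omega$. Therefore
\[
\ind_p(\omega)=\chi(\cF^{[\bullet]},\omega)-\chi(\cF^{[\bullet]},\theta).
\]
Now $\cF^{[0]}$ and $\cF^{[3]}$ are invertible, and $\cF^{[1]}$ and $\cF^{[2]}$ have depth at
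least $2$. By the acyclicity lemma \cite{PS}, a complex $0\to A_3\to A_2\to A_1\to A_0\to0$ with
homology of finite length and $\operatorname{depth}A_i\ge i$ is exact except at $A_0$. So the
$\omega$-complex has homology only at $\cF^{[0]}$, equal to $\cO/\omega(\cF)$. The $\theta$-complex
has homology only at $\cF^{[3]}$, so $\chi(\cF^{[\bullet]},\theta)\le0$. The inequality follows.
\end{proof}

We can now prove the first part of Theorem~\ref{converse}. Sufficiency is
Theorem~\ref{main}. For necessity, by Lemma~\ref{bad} we must show that $\delta\ne0$ if
$B\ne\emptyset$. A nonzero effective cycle on a projective variety has positive degree, so it
is enough to show that all $e_Y$ in \eqref{leading} are positive.

If $X$ is nonsingular then $\cE$ is reflexive (\cite{Sai80}), and hence locally free outside a
set of codimension at least $3$. So Lemma~\ref{positive} covers all cases but one: $X=V$ is a
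threefold and $B$ is finite. In this case
\[
R=\sum_{p\in B}e_p\,[\Pbb(P_p)],
\]
and each fiber $\Pbb(P_p)$ in the sum is a component of $\Sigma$. Choose an algebraic section
$\omega$ of $P$ near $p$ such that $\omega(p)$ spans a line belonging to no other component of
$\Sigma$. By Lemma~\ref{key}, $e_p=\omega\cdot[\varphi]=\ind_p(\varphi(\omega))$. The map
$\omega:\cE\to\cO_X$ is surjective on a punctured neighborhood of $p$, but not at $p$. Hence
$e_p>0$ by Lemma~\ref{three}.
\qed

\subsection{}
It remains to give the examples in dimension $n\ge4$. Let $D\subseteq V=\Pbb^4$ be the quartic
\[
x_0F_3+F_4=0,\qquad F_3=x_1^3+x_2^3+x_3^3+x_4^3,
\]
where $F_4$ is a general quartic form in $x_1,\dots,x_4$. By Bertini's theorem its only singular
point is $p=(1:0:0:0:0)$, where it has the equation $f=F_3+F_4$.

Let $J\subseteq\cO_{V,p}$ be generated by the partials $\partial_if$. Their initial forms $3x_i^2$
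are a regular sequence, and so generate the initial ideal of $J$. As $x_1x_2x_3x_4$ occurs in
$F_4$, we have $F_4\notin J$. The derivation $\chi=\sum x_i\partial_i$ satisfies
$\chi(f)=3f+F_4$. Hence $f\notin J$, and $D$ is not strongly Euler homogeneous at $p$.

Every monomial of degree $5$ is divisible by some $x_i^2$, so $\fm^5=\fm^3J$ by Nakayama's
lemma. Thus $x_jF_4=\zeta_j(f)$ for derivations $\zeta_j$ with coefficients in $\fm^3$, and
$\theta_j=x_j\chi-\zeta_j$ satisfies $\theta_j(f)=3x_jf$. It follows that
$\theta\mapsto\theta(f)/f$ maps $\cE_p$ onto $\fm$, and that $\cE_p$ is generated by the $\theta_j$
and the derivations $(\partial_if)\partial_j-(\partial_jf)\partial_i$. All these generators have
coefficients in $\fm^2$.

Let $\nu:W\to V$ be the blow-up at $p$, with exceptional divisor $E\cong\Pbb^3$. Near $E$, the map
$df:\nu^*TV(-2E)\to\cO_W(-4E)$ is surjective, and its kernel $K$ is generated by the derivations
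$(\partial_if)\partial_j-(\partial_jf)\partial_i$. The sheaf $G=\nu^*\cE/\text{torsion}$ lies
between $K$ and $\nu^*TV(-2E)$. So near $E$ we have an exact sequence
\[
0\longrightarrow K\longrightarrow G\xrightarrow{\ df/f\ }\cO_W(-E)\longrightarrow0 .
\]
In particular $G$ is locally free, and the section $df/f$ of $G^\vee$ has zero scheme $E$. By the
excess intersection formula, with $H$ the hyperplane class of $E$,
\[
\ind_p(df/f)=\int_Ec_3(K^\vee)=-\int_E\frac{(1+2H)^4}{1+4H}=-(32-96+128-64)=0 .
\]

Here $B=\{p\}$ and $R=e_p[\Pbb(P_p)]$. Let $\epsilon$ be the local section of $P$ attached to $f$.
Over $U$, the set $\Sigma_0$ consists of the lines spanned by $f\epsilon-df$, and $|f|/|df|$ tends
to $0$ at $p$. So near $p$ the section $\epsilon$ misses $\Sigma_0$, and it meets $\Sigma$ only over
$p$. Lemma~\ref{key} gives $e_p=\ind_p(df/f)=0$. By Lemma~\ref{defect}, $D$ satisfies
\eqref{formula}.

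For $n>4$, take $D\times\Pbb^{n-4}\subseteq\Pbb^4\times\Pbb^{n-4}$. Its local equation $f$ still does
not belong to the ideal of its partials. Both sides of \eqref{formula} are replaced by their
exterior products with $c(T\Pbb^{n-4})\cap[\Pbb^{n-4}]$; for the right-hand side, this is seen on a
normal crossing resolution. So \eqref{formula} still holds, and Theorem~\ref{converse} is proved.
\qed

\section{Further remarks and examples}\label{remandex}

\subsection{An example}
Let $D\subseteq\Pbb^3$ be the arrangement $xyz(x+y+z)=0$, in coordinates $(x:y:z:w)$. It is not
free at the common point $p$ of its four planes. Let $H$ be the hyperplane class.

Inclusion-exclusion over the four planes, the six lines, and $p$ gives
\[
\csm(\one_U)=(1+H)^4-4H(1+H)^3+6H^2(1+H)^2-3H^3=1+H^3 .
\]
The sheaf $\cE$ corresponds to the module of logarithmic derivations annihilating $x+y+z$.
This module is generated by $\partial_w$ and
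\[
\theta_1=yz(\partial_y-\partial_z),\quad\theta_2=zx(\partial_z-\partial_x),\quad
\theta_3=xy(\partial_x-\partial_y),
\]
with the single relation $x\theta_1+y\theta_2+z\theta_3=0$. So we have a resolution
\[
0\longrightarrow\cO(-2)\longrightarrow\cO(1)\oplus\cO(-1)^{\oplus3}\longrightarrow\cE
\longrightarrow0 .
\]
The ordinary Chern class of $\cE$ is $(1+H)(1-H)^3/(1-2H)=1+2H^3$, which differs from
$\csm(\one_U)$. On the blow-up $\nu$ at $p$, the first map of the resolution vanishes simply along
the exceptional divisor $E$. Since $H\cdot E=0$ and $E^3=1$,
\[
\cma(\cE)=\nu_*\frac{(1+H)(1-H)^3}{1-2H+E}=(1+2H^3)-H^3=1+H^3,
\]
as Theorem~\ref{main} predicts.

\subsection{Subspace arrangements}
Let $\cA$ be a finite set of proper linear subspaces of $\Cbb^n$, none containing another. Its
characteristic polynomial is $\sum_L\mu(L)\,t^{\dim L}=\sum_ka_kt^{n-k}$, where $L$ runs over the
intersection lattice and $\mu$ is the M\"obius function. Let $M$ be the module of polynomial
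derivations tangent to all members of $\cA$, graded by the degree of the coefficients. Let $\cF$
be the sheaf on $\Pbb^n$ associated with $M\otimes_\Cbb\Cbb[x_0]$.

\begin{corollary}
For every subspace arrangement, $\cma(\cF)=\sum_ka_kH^k\cap[\Pbb^n]$.
\end{corollary}

\begin{proof}
Let $Z\subseteq\Pbb^n$ be the union of the hyperplane $x_0=0$ and the closures of the members
of~$\cA$. The pair $(\Pbb^n,Z)$ is locally quasi-homogeneous, and $\Der_{\Pbb^n}(Z)=\cF(1)$. An affine
subspace of codimension $k$ has Chern-Schwartz-MacPherson class $H^k(1+H)^{n-k}$. As in
\cite{Alu13}, inclusion-exclusion gives $\csm(\one_U)=\sum a_kH^k(1+H)^{n-k}$. If
$\cma(\cF)=\sum b_kH^k$, then $\cma(\cF(1))=\sum b_kH^k(1+H)^{n-k}$, since $\cF$ has rank $n$. By
Theorem~\ref{main} the two sums agree, so $a_k=b_k$ for all $k$.
\end{proof}

If $M$ is free with generators of degrees $d_i$, then $\cma(\cF)=\prod(1-d_iH)$. The corollary then
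says that the characteristic polynomial is $\prod(t-d_i)$, which is Terao's theorem \cite{Ter}.

\subsection{Singular varieties}
Let $(X,Z)$ be locally quasi-homogeneous. The flows of the local Euler derivations preserve each
stratum $S$. So the pairs $(\overline S,\overline S\smallsetminus S)$, with reduced structures, are
locally quasi-homogeneous as well. Applying Theorem~\ref{main} to each of them gives
\[
\csm(\one_X)=\sum_S\cma\big(\Der_{\overline S}(\overline S\smallsetminus S)\big).
\]
In contrast with MacPherson's expression in terms of the classes $\cma(\overline S)$, every
coefficient here is $1$.

\subsection{Divisors that are not holonomic}
The result of \cite{LZ1} on the term of dimension~$0$ also holds without freeness.

\begin{corollary}
Let $(X,D)$ be a strongly Euler homogeneous pair, with $X$ nonsingular or quasi-projective and
$D$ a Cartier divisor. Then the two sides of \eqref{formula} agree in~$A_0X$.
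\end{corollary}

\begin{proof}
Pairing with the derivations $\chi$ shows that $\Sigma|_D$ lies in $\Pbb(T^*V|_X)\subseteq\Pbb(P)$.
On this subvariety the rank $N$ bundle $q^*P/\cO(-1)$ surjects onto $\cO$, so its top Chern class
vanishes. Hence $\Sh(R)_0=0$, and Lemma~\ref{defect} applies.
\end{proof}

The other terms need not agree. Consider the divisor $xy(x+y)(z_0x+z_1y)=0$ in
$\Pbb^2\times\Pbb^1$. It has normal crossings away from the curve $x=y=0$. Along this curve it is
locally the well-known free divisor $xy(x+y)(x+yz)=0$, with basis
\[
x\partial_x+y\partial_y,\qquad(x+y)(y\partial_y-z\partial_z),\qquad(x+yz)\partial_z .
\]
The first derivation shows that the divisor is strongly Euler homogeneous. It also shows that it
is locally weakly quasi-homogeneous, so the logarithmic comparison theorem holds for it
(\cite{CMN}, Theorem~3.14). But all three derivations vanish along the curve, so the divisor is
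not holonomic, and \eqref{formula} fails by Theorem~\ref{converse}. Thus neither Euler homogeneity
nor the comparison theorem implies the formula for free divisors; both were raised in connection
with it in the introduction of~\cite{Lia18}.

\end{document}
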